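# Online Fair Allocation with Best-of-All-Worlds Guarantees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Items arrive one at a time and must be allocated irrevocably among $n$ agents. Each agent should stay close to her competitive equilibrium utility for the items seen so far. Existing guarantees for this task treat one input model at a time. We give a deterministic, prior-free algorithm, TRACE, that is nearly optimal on each individual input. Suppose an allocation chosen with full knowledge of the future keeps every agent's relative shortfall below $\varepsilon$. For fixed agents and weights, TRACE then incurs error $O(\varepsilon\log(1/\varepsilon)/\log\log(1/\varepsilon))$ per doubling of the equilibrium utilities, once items are small or divisible. This dependence on $\varepsilon$ is optimal. As consequences, we improve the known bounds for ergodic and blockwise independent inputs. For i.i.d. values with a density bounded below, we also improve the mean-square convergence to the hindsight equilibrium from $\widetilde O(1/t)$ to $\widetilde O(t^{-4/3})$.

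## 1 Introduction

We consider a stream of items that must be divided among agents with linear utilities. Offline, the standard solution is the allocation that maximizes Nash welfare. It is a competitive equilibrium, and it is envy-free, proportional and core stable. Online, neither the future items nor the horizon is known, and one wants each agent's utility to be near its equilibrium value whenever the stream stops.

This is impossible in the worst case. Yang, Liao, Gao and Kroer (2024) therefore ask for a *best-of-many-worlds* algorithm, one that performs well under several input models without being told which applies. Their PACE algorithm converges to the equilibrium under i.i.d. inputs, comes close under ergodic and blockwise independent inputs, and has multiplicative guarantees under restricted adversaries. They leave open whether its $\widetilde O(1/t)$ mean-square rate is optimal.

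Real arrival sequences, including those in their experiments, need not belong to any model on such a list. Moreover, a bound for a model does not say whether an algorithm tailored to the actual input could do much better. We therefore ask:

*Is there one online algorithm that, on every input, follows the equilibrium almost as closely as any irrevocable allocation can?*

### 1.1 Our Contributions

**The TRACE algorithm.** We answer this question affirmatively. Like PACE, our algorithm TRACE (TRAcking Competitive Equilibrium) gives each item to the agent with the highest paced bid. Its multipliers are those of the current equilibrium, corrected by a function of the agents' deficits.

**Best-of-all-worlds guarantee.** The *intrinsic error* $\varepsilon$ of an input is the smallest relative shortfall that a single allocation can guarantee to all agents at all steps. That allocation may be fractional and may depend on the whole input.

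Consider a period in which no equilibrium utility more than doubles. With equal weights, and up to a term for item size, TRACE adds error
$$O\!\left(n^2\,\varepsilon\,\frac{\log(1/\varepsilon)}{\log\log(1/\varepsilon)}\right)$$
during this period (Theorem 1). No assumption on the values or their order is needed. The dependence on $\varepsilon$ is tight, and a factor of $n$ is necessary (Theorem 2).

**Stochastic inputs.** To analyze TRACE under an input model, it now suffices to exhibit one good offline allocation. Table 1 lists the results. The upper bounds carry over to additive envy, proportionality, core stability and Nash welfare.

| Input | PACE | TRACE | Any allocation |
|---|---|---|---|
| Arbitrary, with optimal shortfall $\Delta$ | no bound stated | $O((\Delta+1)\log^2t)$ | $\Delta$ |
| i.i.d., density bounded below | $\widetilde\Theta(\sqrt t)$ | $\widetilde O(t^{1/3})$ | $\Omega(t^{1/3})$ |
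| i.i.d., general | $\widetilde O(\sqrt t)$ | $\widetilde O(\sqrt t)$ | $\Omega(\sqrt t)$ |
| Ergodic $(\delta,\iota)$ | $\widetilde O(\sqrt{\iota t}+\sqrt\delta\,t)$ | $\widetilde O(\sqrt{\iota t}+\delta t)$ | |
| Blocks of length $\le b$ | $\widetilde O(b\sqrt t+\sqrt\delta\,t)$ | $\widetilde O(\sqrt{bt}+\delta t)$ | |

*Table 1. Additive shortfall from the hindsight equilibrium, for values in $[0,1]$ and linearly growing total values. The upper bounds for PACE are due to Yang et al. (2024). The lower bounds concern the worst step and the worst distribution in the class.*

**Technical highlights.** A rule that corrects every deficit can be made to pay for the same fluctuation many times, while a clairvoyant allocation waits it out. To prevent this, we use a soft maximum of the deficits of all *coalitions*, offset by a strictly concave function of coalition size. The coalitions that carry weight then nearly form a chain. As a result, the potential grows appreciably only when the clairvoyant allocation itself wastes value at the current prices, and closeness to the equilibrium limits that waste to $O(\varepsilon)$.

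### 1.2 Relationship to the Literature

**PACE and greedy algorithms.** PACE originates with Gao, Kroer and Peysakhovich (2021). Yang, Kumar and Kroer (2026) show that greedy allocation has $\widetilde O(1/t)$ time-averaged regret for generalized-mean welfare under i.i.d. inputs. For Nash welfare alone in that model, their bound is better than ours. Our guarantee concerns each agent's utility, where greedy can be polynomially suboptimal (Theorem 4).

**Adversarial arrivals.** The competitive ratio for Nash welfare is $\Theta(n)$ in general, and $O(\log n)$ when total values are known (Banerjee et al., 2022; see also Huang et al., 2025). Zeng and Psomas (2020) show that vanishing envy precludes nontrivial efficiency. Banerjee, Deo-Campo Vuong and Kleinberg (2026) prove minimax optimality of water-filling. These results concern the hardest input in a class, whereas ours compares performance input by input.

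Allocations that know the future and are judged at every prefix appear in He et al. (2019) and Elkind et al. (2025). The aim of succeeding whenever success is possible parallels Hanneke (2021).

**Adversarial queueing.** Keeping queues short whenever an offline schedule does so is impossible for general service rates (Andrews and Zhang, 2005). We avoid this obstacle because our target is Pareto efficient. Invariants over all subsets, with bounds depending on their size, were used for load balancing by Anshelevich, Kempe and Kleinberg (2008). Our potential is a smoothed invariant of that kind, with the form of a Curie–Weiss free energy. Our $\Omega(n)$ lower bound adapts the carpool argument of Ajtai et al. (1998).

## 2 Preliminaries

### 2.1 Online Fair Allocation Setup

There are $n\ge2$ agents with weights $B_i>0$ that sum to $1$. Item $\tau$ has a value vector $v^\tau\in\mathbb R_+^n\setminus\{0\}$. An allocation $y$ assigns fractions $y_i^\tau\ge0$. Since discarding never helps, we take $\sum_iy_i^\tau=1$.

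The cumulative utilities under $y$ are $Y_i^\tau=\sum_{s\le\tau}v_i^sy_i^s$, and those of the online algorithm are $U_i^\tau$. Let $W_i^\tau=\sum_{s\le\tau}v_i^s$, and call agent $i$ *active* once $W_i^\tau>0$. For a vector $z$, write $z(S)=\sum_{i\in S}z_i$.

### 2.2 Offline Benchmark

Let $a^\tau$ be the utility vector that maximizes $\sum_{i\text{ active}}B_i\log a_i$ over allocations of the first $\tau$ items (Eisenberg and Gale, 1959). Put $\beta_i^\tau=B_i/a_i^\tau$, with $a_i^\tau=\beta_i^\tau=0$ for inactive agents.

The optimal allocation gives each item $s$ only to maximizers of $\beta_i^\tau v_i^s$. Hence, for every allocation $y$,
$$\langle\beta^\tau,Y^\tau\rangle\le\sum_{s\le\tau}\max_i\beta_i^\tau v_i^s=\langle\beta^\tau,a^\tau\rangle\le1.\tag{1}$$
It is also envy-free, core stable and proportional, the last meaning $a_i^\tau\ge B_iW_i^\tau$. The price of item $\tau$ on arrival is $p^\tau=\max_i\beta_i^\tau v_i^\tau\in(0,1]$.

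We use two standard comparison properties. Proofs for this section are in Appendix A.

**Lemma 1.** *(a) $a^\tau\ge a^{\tau-1}$.*

*(b) Suppose all agents are active at step $\tau$. Let $u\in\mathbb R^n_{++}$, and let $y$ give each item only to maximizers of $B_iv_i/u_i$. Then for all $i$,*
$$\min_kY_k^\tau/u_k\le a_i^\tau/u_i\le\max_kY_k^\tau/u_k.$$

### 2.3 Fairness and Efficiency Metrics

The *shortfall* of $y$ at step $\tau$ is $\max_i(a_i^\tau-Y_i^\tau)$. Its *error* is
$$\operatorname{err}_\tau(y)=\max_{i\text{ active}}\left(1-Y_i^\tau/a_i^\tau\right),\qquad\operatorname{err}_0(y)=0.$$
This is the worst-agent loss plotted in the experiments of Yang et al. (2024). It controls all of their other metrics.

**Proposition 1.** *Suppose all agents are active and $\operatorname{err}_t(y)\le\theta<1$. Then $y$ is proportional, core stable and Nash-optimal up to the factor $1/(1-\theta)$. For all $i$ and $j$, including $j=i$, agent $i$ values the bundle of $j$ at most at $(B_j+\theta)a_i^t/B_i$.*

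**Definition 1 (Intrinsic error).** For an interval $J=\{\sigma+1,\dots,t\}$, let
$$\varepsilon(J)=\min_y\ \max_{\sigma\le\tau\le t}\operatorname{err}_\tau(y).$$

No irrevocable allocation has a smaller worst error on these steps, whatever it knows about the input. The value $\varepsilon(J)$ is the optimum of a linear program that depends only on the first $t$ items.

**Definition 2 (Epochs).** The first epoch starts at step $1$. An epoch that starts at step $s$ continues as long as $a_i^\tau\le2a_i^s$ for all $i$. The first step that violates this starts the next epoch.

## 3 The TRACE Algorithm

TRACE cuts each item into $m$ equal pieces. Taking $m=1$ gives an integral algorithm, and for divisible items $m$ may be arbitrarily large. The *granularity* of an interval is $\kappa(J)=\max_{\tau\in J}p^\tau/m\le1/m$.

For a tolerance $\eta\in(0,1]$, set
$$L=16+\ln(1/\eta),\qquad M=L^{1/4},\qquad\lambda=\frac{6\eta}{\ln M},\qquad\varphi(\eta)=\frac{\eta L}{\ln L},$$
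and let $\varphi(0)=0$. For $z\in\mathbb R^n$, let $P_z$ be the distribution on coalitions $S\subseteq[n]$ with
$$P_z(S)\ \propto\ \exp\!\big(z(S)/\lambda-L\,|S|\,(2n-|S|)\big).\tag{2}$$
Write $w_i(z)=P_z(i\in S)$. Grouping coalitions by size expresses these marginals through elementary symmetric polynomials, so computing them takes $\operatorname{poly}(n)$ arithmetic operations.

> **Algorithm 1: TRACE.** When item $\tau$ arrives:
>
> 1. Compute $a^\tau$ and $\beta^\tau$. Let $J$ be the current epoch up to and including $\tau$.
> 2. Let $\eta$ be the smallest power of two that is at least $\max\{\varepsilon(J),\kappa(J)\}$. If $\tau$ starts an epoch or $\eta$ has changed, start a new *phase* and set $\sigma\leftarrow\tau-1$.
> 3. For $k=0,\dots,m-1$, with $U$ the current utility vector, compute the deficits
> $$q_i=\beta_i^\tau\Big[a_i^{\tau-1}+\tfrac km(a_i^\tau-a_i^{\tau-1})-a_i^\sigma-(U_i-U_i^\sigma)\Big].$$
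> Give the next piece to an agent that maximizes $\beta_i^\tau v_i^\tau\,w_i(q)^{1/M}$.

The quantity $q_i$ is the shortfall that agent $i$ has accrued in this phase, valued at current prices. If two agents belong to nearly the same heavy coalitions, their corrections are nearly equal, and the choice between them is made on efficiency.

## 4 Arbitrary Input

Missing proofs for this section are in Appendix B.

### 4.1 Instance Optimality

**Theorem 1 (Best of all worlds).** *On any input, let $J=\{\sigma+1,\dots,t\}$ be an epoch or an initial segment of one. For every agent $i$, TRACE satisfies*
$$(a_i^t-U_i^t)-(a_i^\sigma-U_i^\sigma)\ \le\ \frac{480\,n}{B_i}\ \varphi\big(\max\{\varepsilon(J),\kappa(J)\}\big)\ a_i^t .$$

The competing allocation may be different in each epoch. Summing over epochs gives the following bounds.

**Corollary 1.** *(a) Let $R=\max_iW_i^t/(B_if_i)$, where $i$ ranges over active agents and $f_i$ is the first positive value of agent $i$. The number of epochs is $D\le n(1+\log_2R)$, and*
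$$\operatorname{err}_t(\mathrm{TRACE})\le\frac{480\,nD}{\min_iB_i}\,\varphi\big(\max\{\varepsilon([t]),1/m\}\big).$$

*In the next two parts, $m=1$, values lie in $[0,1]$, and $W_i^\tau\ge\mu\tau$ for all $i$ and all $\tau\ge\tau_0\ge1$. Constants depend only on $n$, $B$ and $\mu$.*

*(b) Let $\Delta\ge\tau_0$. Suppose that for every epoch $\{\sigma+1,\dots,\sigma'\}$ of the first $t$ items with $\sigma\ge\Delta$, some allocation has shortfall at most $\Delta$ at steps $\sigma,\dots,\sigma'$. Then TRACE has shortfall $O(\Delta\log^2t)$ at every step up to $t$.*

*(c) On an infinite input, every allocation $y$ satisfies*
$$\limsup_{t\to\infty}\operatorname{err}_t(\mathrm{TRACE})=O\Big(\varphi\big(\limsup_{t\to\infty}\operatorname{err}_t(y)\big)\Big).$$
*In particular, TRACE converges to the equilibrium whenever any allocation does.*

These bounds say nothing when the intrinsic error is large. For divisible items, a safeguard covers that case: just before the error would first exceed $1/2$, switch permanently to splitting items in proportion to $B$. Part (a) then holds with its constant doubled, and $U_i^t\ge B_iW_i^t/2$ on every input. With equal weights, this gives Nash welfare ratio $2n$, the optimal worst-case order.

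### 4.2 Lower Bounds

**Theorem 2.** *There is an absolute constant $c>0$ with the following property. Take $n\ge2$ agents with equal weights, and let $\varepsilon$ be small enough in terms of $n$. For every online algorithm, even a randomized and fractional one, there is an input with at most $n$ epochs and $\varepsilon([t])\le\varepsilon$ on which the expected error at step $t$ is at least $c\max\{n\varepsilon,\varphi(\varepsilon)\}$.*

Theorem 1 has no analogue for Nash welfare alone. Present the items $(1,0)$, $(0,1)$ and $(h,h)$, followed by a private item of value $1$ for the agent who received more of the third item. The online algorithm loses an $\Omega(h)$ fraction of the Nash welfare. Giving the third item to the other agent loses only $O(h^2)$ at every step.

### 4.3 Proof of Theorem 1, Major Lemmas

Fix a phase with tolerance $\eta$ that starts at step $\sigma+1$, and a step $t$ in it. By the choice of $\eta$, some allocation $y$ has error at most $\eta$ at steps $\sigma,\dots,t$. The first lemma says that $y$ wastes little at the prices that prevail on arrival.

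**Lemma 2 (Total waste).** *Let $s^\tau=p^\tau-\sum_jy_j^\tau\beta_j^\tau v_j^\tau$. Then $\sum_{\tau=\sigma+1}^tp^\tau\le2$ and $\sum_{\tau=\sigma+1}^ts^\tau\le3\eta$.*

Let $\Phi(z)$ be $\lambda$ times the logarithm of the sum of the weights in (2), so that $\nabla\Phi=w$. We evaluate $\Phi$ at the difference between the utilities of $y$ and those of TRACE. The algorithm cannot observe this vector, but it is close to $q$. The next two lemmas show that this is enough.

**Lemma 3 (Uncrossing).** *For all $z$ and all $i\ne j$,*
$$\min\{P_z(i\in S,\,j\notin S),\ P_z(j\in S,\,i\notin S)\}\le e^{-L}.$$

**Lemma 4 (One step).** *Suppose $|q(S)-z(S)|\le3\eta$ for all $S$. Let $\pi\in\mathbb R_+^n$ and $p=\max_k\pi_k$, and let $i$ maximize $\pi_iw_i(q)^{1/M}$. Then for every $j$,*
$$\pi_jw_j(z)-\pi_iw_i(z)\le M^2(p-\pi_j)+Me^{-L}p.$$

Together, these bound the deficit of a phase.

**Lemma 5 (One phase).** *For all $i$, $\ \beta_i^t\big[(a_i^t-U_i^t)-(a_i^\sigma-U_i^\sigma)\big]\le80\,n\,\varphi(\eta)$.*

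## 5 Stationary Input

In Sections 5 and 6, $m=1$ and values lie in $[0,1]$. Let $\bar Q$ be the average of the items' marginal distributions, and assume that each agent's mean value under $\bar Q$ is at least a constant $\mu>0$. The notation $\widetilde O$ hides powers of $\log t$ and constants depending on $n$, $B$, $\mu$ and any density bound. Proofs are in Appendix C.

**Theorem 3.** *Under i.i.d. input, with probability $1-O(t^{-2})$, TRACE has shortfall $\widetilde O(\sqrt t)$ at all steps up to $t$. If the distribution has a density bounded below by a positive constant on $[0,1]^n$, the bound improves to $\widetilde O(t^{1/3})$, and*
$$\mathbb E\,\|U^t/t-a^t/t\|^2=\widetilde O(t^{-4/3}).$$

The exponent $1/3$ cannot be improved, and PACE does not attain it.

**Theorem 4.** *Take two agents with equal weights and independent uniform values on $[0,1]$. There is a $c>0$ such that:*

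*(a) With probability $1-o(1)$, every allocation has shortfall at least $ct^{1/3}$ at some step in $[t,2t]$.*

*(b) For large $t$, with probability at least $1/2$, PACE has shortfall at least $c\sqrt t$ at some step in $[t,2t]$.*

The reason is that staying within distance $E$ of the equilibrium wastes about $t/E^2$ in value. This mirrors the energy needed to follow a Brownian path (Lifshits and Setterqvist, 2015). Without a density, even a clairvoyant allocation may need shortfall of order $\sqrt t$.

**Example 1.** Take equal weights, and let each item be $(1,0)$ or $(1,1)$ with equal probability. With constant probability, the shared items outnumber the private ones by at least $\sqrt t$ at step $t$ and do not outnumber them at step $2t$. Suppose agent 1 holds $x$ shared items at step $t$. Her shortfall then is at least $\sqrt t/2-x$. At step $2t$ the equilibrium gives all shared items to agent 2, whose shortfall is therefore at least $x$.

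For the hindsight benchmark, this answers the question of Yang et al. (2024). Their rate is optimal up to logarithms for the worst distribution, but it can be improved polynomially for every density that is bounded below.

## 6 Nonstationary Input

We use the two models of Yang et al. (2024).

- An input is *ergodic* with parameters $(\delta,\iota)$ if the law of $v^{\tau+\iota}$, conditional on the first $\tau$ items, is always within total variation distance $\delta$ of $\bar Q$.
- An input is *blockwise independent* with parameters $(\delta,b)$ if $[t]$ splits into independent intervals $I_k$ of length at most $b$ whose average distributions $Q^{(k)}$ satisfy $\sum_k|I_k|\,\|Q^{(k)}-\bar Q\|_{\rm TV}\le\delta t$.

**Theorem 5.** *With probability $1-O(t^{-2})$, the shortfall of TRACE at all steps up to $t$ is $\widetilde O(\sqrt{\iota t}+\delta t)$ under ergodic input and $\widetilde O(\sqrt{bt}+\delta t)$ under blockwise independent input.*

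## 7 Future Work

For equal weights, the dependence on the number of agents within an epoch lies between $n$ and $n^2$. We also do not know the best dependence on the number of epochs when utilities grow at very different rates. Finally, TRACE solves a convex program and a linear program at each step. It would be useful to obtain the same guarantee from a decentralized rule as cheap as PACE.

## A Missing Proofs in Section 2

**Proof of Lemma 1.** (a) Among the agents active at $\tau-1$, let $S$ be the set minimizing $a_i^\tau/a_i^{\tau-1}$, and let $r$ be the minimum. Consider an item that is assigned at least partly to $S$ at step $\tau-1$. At step $\tau$, the bids $\beta_iv_i$ of $S$ on this item are multiplied by $1/r$, and all other positive bids are multiplied by less. So the item goes entirely to $S$, at $1/r$ times its old price. Since $S$ spends $B(S)$ at both steps, $B(S)/r\le B(S)$, and $r\ge1$.

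(b) Put $b_i=B_i/u_i$, so that $a_i^\tau/u_i=b_i/\beta_i^\tau$. Let $S$ be the set of maximizers of this ratio. If the equilibrium gives part of an item to $i\in S$, then $b_iv_i>b_kv_k$ for all $k\notin S$. So $y$ gives the whole item to $S$, and collects $\max_kb_kv_k$ on it. Therefore $\sum_{i\in S}b_ia_i^\tau\le\sum_{i\in S}b_iY_i^\tau$, which gives the upper bound.

Now let $S$ be the set of minimizers. If $y$ gives part of an item to $i\in S$, then $\beta_i^\tau v_i>\beta_k^\tau v_k$ for all $k\notin S$. So the equilibrium gives the whole item to $S$, where $b$ and $\beta^\tau$ are proportional. Therefore $\sum_{i\in S}b_iY_i^\tau\le\sum_{i\in S}b_ia_i^\tau$, which gives the lower bound. ∎

**Proof of Proposition 1.** The first statement follows from $Y^t\ge(1-\theta)a^t$ and the exact properties of the equilibrium. For the second, price item $s$ at $\max_k\beta_k^tv_k^s$. These prices sum to $1$. The bundle of each $k\ne j$ costs at least $\beta_k^tY_k^t\ge(1-\theta)B_k$, so the bundle of $j$ costs at most $B_j+\theta$. Its value to $i$ is at most its cost divided by $\beta_i^t$. ∎

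## B Missing Proofs in Section 4

### B.1 Proof of Theorem 1

Let $r_i^\tau=a_i^{\tau-1}/a_i^\tau\in[0,1]$, with $0/0=1$. The first step of an epoch has $1-r_i^\tau\le1$. Over its other steps, the terms $1-r_i^\tau\le\ln(1/r_i^\tau)$ sum to at most $\ln2$. So in any phase,
$$\sum_\tau(1-r_i^\tau)\le2\qquad\text{for every }i.\tag{3}$$

Put $e^\tau=a^\tau-Y^\tau$. For $\sigma\le\tau\le t$ we have $\beta_i^\tau e_i^\tau\le\eta B_i$, and $\langle\beta^\tau,e^\tau\rangle\ge0$ by (1). Hence the positive terms $\beta_i^\tau e_i^\tau$ sum to at most $\eta$, and the negative terms sum to at least $-\eta$. Multipliers of active agents never increase, and inactive agents have $e_i^\tau=0$. Therefore
$$\Big|\sum_{i\in S}\beta_i^\tau e_i^{\tau'}\Big|\le\eta\qquad\text{for all }S\text{ and all }\sigma\le\tau'\le\tau\le t.\tag{4}$$

**Proof of Lemma 2.** The vector $a^{\tau-1}$ is attainable with the first $\tau-1$ items. So the equality in (1) gives
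$$p^\tau\le\langle\beta^\tau,a^\tau-a^{\tau-1}\rangle=\sum_iB_i(1-r_i^\tau).$$
With (3), this proves the first claim. Subtract $\langle\beta^\tau,Y^\tau-Y^{\tau-1}\rangle$ from both sides of the inequality to get
$$s^\tau\le\langle\beta^\tau,e^\tau-e^{\tau-1}\rangle=\langle\beta^\tau,e^\tau\rangle-\langle\beta^{\tau-1},e^{\tau-1}\rangle+\sum_i(1-r_i^\tau)\beta_i^{\tau-1}e_i^{\tau-1}.$$
The differences telescope to at most $\eta$. The last sum is at most $\eta\sum_iB_i(1-r_i^\tau)$, which totals at most $2\eta$ by (3). ∎

**Proof of Lemma 3.** By (2), all coalitions $S$ and $T$ satisfy
$$P_z(S)P_z(T)=P_z(S\cup T)\,P_z(S\cap T)\,e^{-2L|S\setminus T||T\setminus S|}.$$
Sum over the pairs with $i\in S\setminus T$ and $j\in T\setminus S$. The left side becomes the product of the two probabilities in the lemma.

A given union and intersection that differ in $k\ge2$ elements arise from at most $2^{k-2}$ pairs. Each such pair has $|S\setminus T||T\setminus S|\ge k-1$. Since $2^{k-2}e^{-2L(k-1)}\le e^{-2L}$, the product is at most $e^{-2L}$. ∎

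**Proof of Lemma 4.** Assume $j\ne i$. Let $P_{10}$, $P_{01}$ and $P_{11}$ be the probabilities under $P_q$ that $S\cap\{i,j\}$ equals $\{i\}$, $\{j\}$ and $\{i,j\}$. Primes denote the same probabilities under $P_z$.

The weights in (2) at $q$ and at $z$ differ by a factor of at most $e^{3\eta/\lambda}=\sqrt M$. Hence
$$P'_{01}\le MP_{01},\qquad P_{10}/P_{11}\le MP'_{10}/P'_{11}.$$
The choice of $i$ means
$$\pi_i(P_{10}+P_{11})^{1/M}\ge\pi_j(P_{01}+P_{11})^{1/M}.\tag{5}$$
By (5) and Bernoulli's inequality,
$$\pi_j\le\pi_i\Big(1+\frac{P_{10}}{MP_{11}}\Big)\le\pi_i\Big(1+\frac{P'_{10}}{P'_{11}}\Big).$$
Thus $\pi_jP'_{11}\le\pi_iw_i(z)$, and
$$\pi_jw_j(z)-\pi_iw_i(z)\le\pi_jP'_{01}\le M\pi_j\min\{P_{10},P_{01}\}+M\pi_j(P_{01}-P_{10})^+.$$
By Lemma 3, the first term is at most $Me^{-L}p$.

For the second term, suppose $P_{01}>P_{10}$. For $0<x'<x\le1$,
$$(x/x')^{1/M}\ge1+\ln(x/x')/M\ge1+(x-x')/M.$$
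So (5) gives $p\ge\pi_i\ge\pi_j\big(1+(P_{01}-P_{10})/M\big)$. The second term is therefore at most $M^2(p-\pi_j)$. ∎

**Proof of Lemma 5.** After $k$ pieces of item $\tau$ have been allocated, define
$$d_i=\beta_i^\tau\Big[Y_i^{\tau-1}+\tfrac km(Y_i^\tau-Y_i^{\tau-1})-Y_i^\sigma-(U_i-U_i^\sigma)\Big].$$
Then $q_i-d_i=\beta_i^\tau\big[(1-\frac km)e_i^{\tau-1}+\frac kme_i^\tau-e_i^\sigma\big]$. By (4), $|q(S)-d(S)|\le2\eta$ for all $S$ and all $0\le k\le m$.

Initially $d=0$. Since $|S|(2n-|S|)\ge n|S|$, we have $\Phi(0)\le\lambda n\ln(1+e^{-Ln})\le\lambda$. The vector $d$ changes in two ways.

*A new item arrives.* Each $d_i$ is multiplied by $r=r_i^\tau$. Change one coordinate at a time. If $d_i\ge0$, then $\Phi$ does not increase. Suppose $d_i=-\lambda x<0$. The offset in (2) increases with $|S|$, so $w_i(z)\le e^{z_i/\lambda}$ for all $z$. Hence $\Phi$ increases by at most
$$\lambda(e^{-rx}-e^{-x})\le\lambda(1-r),$$
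where we used $e^{-rx}\le re^{-x}+1-r$. By (3), these increases total at most $2n\lambda$.

*A piece goes to agent $i$.* Put $\pi_j=\beta_j^\tau v_j^\tau$. The vector $d$ moves by $\xi$, where $\xi_j=(y_j^\tau-\mathbf 1\{j=i\})\pi_j/m$. Every coalition has $|\xi(S)|\le p^\tau/m\le\eta$, so Lemma 4 applies at each point $z$ of the segment from $d$ to $d+\xi$. Averaging its inequality with weights $y_j^\tau$ gives
$$\langle\nabla\Phi(z),\xi\rangle\le\big(M^2s^\tau+Me^{-L}p^\tau\big)/m.$$

Now sum over all pieces, using Lemma 2 and $e^{-L}\le\eta$. At the end of step $t$,
$$\Phi(d)\le(2n+1)\lambda+3M^2\eta+2M\eta\le(2n+1)\lambda+5\eta\sqrt L.$$
The coalition $\{i\}$ shows that $d_i\le\Phi(d)+(2n-1)L\lambda$. The quantity in the lemma is $q_i$ at $k=m$, which is at most
$$d_i+2\eta\le3nL\lambda+6\eta\sqrt L.$$
Since $L\lambda=24\varphi(\eta)$ and $\eta\sqrt L\le\varphi(\eta)$, this is at most $80n\varphi(\eta)$. ∎

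**Proof of Theorem 1.** The derivative of $\ln\varphi$ with respect to $\ln\eta$ lies in $[15/16,1]$. So $\varphi$ is increasing, and $\frac12\varphi(\eta)\le\varphi(\eta/2)\le\frac23\varphi(\eta)$.

Let $x=\max\{\varepsilon(J),\kappa(J)\}$. The tolerance never decreases within an epoch. Hence the phases of $J$ have distinct powers of two as tolerances, all below $2x$, and their values of $\varphi$ sum to at most $6\varphi(x)$. Apply Lemma 5 at the last step $\tau$ of each phase in $J$, use $a_i^\tau\le a_i^t$, and sum. A phase at whose end $i$ is inactive contributes zero. ∎

### B.2 Proof of Corollary 1

(a) Each epoch starts because some agent has become active, or has more than doubled her equilibrium utility since the previous epoch started. An active agent has $B_if_i\le a_i^\tau\le W_i^t$. This bounds $D$, and summing Theorem 1 over epochs gives the claim.

For the other parts, put $c=\mu\min_iB_i$. For $\tau\ge\tau_0$ we have $c\tau\le a_i^\tau\le\tau$. So only $O(1)$ epochs start in any range $[s,2s]$ with $s\ge\tau_0$. In an epoch that starts at $\sigma+1>\tau_0$, the granularity is $O(1/\sigma)$ and equilibrium utilities are at most $2(\sigma+1)$.

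(b) During the epochs with $\sigma<\Delta$, equilibrium utilities, and hence shortfalls, are at most $2(\Delta+1)$. Each later epoch has intrinsic error at most $\Delta/(c\sigma)$, so it adds $O(\Delta\log t)$ by Theorem 1. There are $O(\log t)$ such epochs.

(c) The claim is trivial if $\limsup_t\operatorname{err}_t(y)=1$. Otherwise fix $x\le1$ above this limit. All but finitely many epochs have intrinsic error and granularity at most $x$. Summing over dyadic ranges bounds the shortfall at step $t$ by $O(\varphi(x)t)$ plus a term independent of $t$. Divide by $ct$, and let $x$ decrease to the limit. ∎

### B.3 Proof of Theorem 2

Replacing a randomized algorithm by its expected allocation gives a deterministic fractional algorithm whose error is at most the original expected error. We may also assume that each item is divided fully among the agents who value it.

Both constructions start with an item of value $n$ to everyone. Let $V$ be the sum of $\max_iv_i$ over the later items. While $V\le1$, every equilibrium utility equals $1+V/n$. Indeed, one can give each later item to an agent who values it most, and split the first item to equalize utilities. Such an input forms a single epoch. The clairvoyant allocation splits the first item equally.

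**The bound $\Omega(n\varepsilon)$.** Let $x_i=U_i-a_i$. The items below keep $\sum_ix_i=0$. Stop once $\min_ix_i\le-(n-1)\varepsilon/4$. Until then, some two agents satisfy $|x_i-x_j|\le\varepsilon/2$, and we play the following round.

1. Present an item worth $\varepsilon$ to these two agents only. Name them so that $U_i\ge U_j$ afterwards.
2. Present a private item worth $\varepsilon$ to each agent other than $j$.

The clairvoyant allocation gives the shared item to $j$. It matches the equilibrium after each round, and has error at most $\varepsilon$ within rounds.

For the algorithm, a round preserves $x_i+x_j$ and all other coordinates, and ends with $x_i-x_j\ge\varepsilon$. So $\|x\|_2^2$ grows by at least $3\varepsilon^2/8$. Before stopping, $\|x\|_2^2\le\|x\|_1^2\le n^4\varepsilon^2/4$. The process therefore stops within $n^4$ rounds. For $\varepsilon\le n^{-5}$ we have $V\le1$, and the final error is at least $(n-1)\varepsilon/8$.

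**The bound $\Omega(\varphi(\varepsilon))$.** Take $n=2$. Any further agents can each be given one private item at the start. Put $h=\varepsilon/6$, and let $K$ be the largest integer with $8hK^{2K+2}\le1$. Then $K=\Theta(\log(1/\varepsilon)/\log\log(1/\varepsilon))$, and $K\ge4$ for small $\varepsilon$.

Let $X=U_1-U_2$, and let $\Lambda=a_1+a_2-U_1-U_2$ be the algorithm's waste. Its shortfall is $(|X|+\Lambda)/2$. Stop once $|X|+\Lambda\ge Kh$. Until then, set
$$\alpha=K^{-K-X/h}\in(K^{-2K},1),$$
and present the item $(h(1-\alpha),h(1+\alpha))$. Suppose agent 1 receives a fraction $\theta$ of it.

- *Acceptance ($\theta\ge1/2$).* Present a private item of value $h(1+\alpha)$ for agent 1. The algorithm wastes at least $h\alpha$. The clairvoyant allocation uses $\theta=0$ and wastes nothing.
- *Refusal ($\theta<1/2$).* Present a private item of value $h(1-\alpha)$ for agent 2. Over the round, $X$ changes by $2h(\theta-1)<-h$, so $\alpha$ grows by a factor of at least $K$. The clairvoyant allocation uses $\theta=1$ and wastes $2h\alpha$.

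In both cases, the clairvoyant utilities are equal after the round.

A maximal run of refusals followed by an acceptance at rate $\alpha$ costs the clairvoyant allocation at most $2h\alpha/(K-1)$. That acceptance costs the algorithm at least $h\alpha$. A final run of refusals costs at most $2hK/(K-1)$. The algorithm wastes at most $(K+2)h$ in total, so the clairvoyant waste is at most $4h(K+1)/(K-1)\le7h$. Equilibrium utilities rise by at most $2h$ in a round, so the clairvoyant error never exceeds $6h=\varepsilon$.

A run of $2K$ refusals stops the process, and each acceptance wastes at least $hK^{-2K}$. So there are at most $2K^{2K+2}$ rounds. Each adds at most $4h$ to $V$, whence $V\le1$. The final error is at least $Kh/4$. ∎

## C Missing Proofs in Sections 5 and 6

Let $u^*$ be the equilibrium utility vector of the market with supply $\bar Q$, and let $\beta_i^*=B_i/u_i^*$. Its equilibrium allocation gives each item only to maximizers of $\beta_i^*v_i$, has mean utility vector $u^*$ under $\bar Q$, and satisfies $u_i^*\ge B_i\mu$ (Gao and Kroer, 2023).

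### C.1 Proof of Theorem 5

Let $y$ apply this fixed allocation rule to every item, and put $\Delta_0=1+\max_{\tau\le t}\|Y^\tau-\tau u^*\|_\infty$. The following bounds hold with probability $1-O(t^{-2})$.

- *Ergodic input.* Split the steps into $\iota$ residue classes. Within a class, every term but the first has conditional mean within $\delta$ of $u^*$. Azuma's inequality and a union bound give $\Delta_0=O(\delta t+\sqrt{\iota t\log t})$.
- *Blockwise input.* The bias over complete blocks is at most $\delta t$, and an incomplete block contributes at most $b$. Since $\sum_k|I_k|^2\le bt$, Hoeffding's inequality gives $\Delta_0=O(\delta t+\sqrt{bt\log t})$.

For $\tau\ge2\Delta_0/\min_iu_i^*$ we have $W_i^\tau\ge Y_i^\tau\ge\tau u_i^*/2$. Lemma 1(b) with $u=u^*$ gives $a^\tau=\tau u^*+O(\Delta_0)$. So $y$ has shortfall $O(\Delta_0)$, and Corollary 1(b) applies. ∎

### C.2 Proof of Theorem 3

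The first claim is the case $b=1$, $\delta=0$ of Theorem 5. Now assume the density bound.

For $\beta\in\mathbb R^n_{++}$ and an interval $J$, let $G_J(\beta)$ be the utility vector obtained by giving each item of $J$ to the first maximizer of $\beta_iv_i$. Let $g(\beta)$ be its mean for one item, so that $g(\beta^*)=u^*$. The sets $\{v:v_i>x\text{ and }i\text{ wins under }\beta\}$ are intersections of $n$ halfspaces. By the Vapnik–Chervonenkis inequality and integration over $x$, with probability $1-O(t^{-2})$,
$$G_J(\beta)=|J|\,g(\beta)+O\big(\sqrt{|J|\log t}\big)\quad\text{for all }\beta\text{ and all intervals }J\subseteq[t].\tag{6}$$
Almost surely, no $\beta$ creates ties on $n$ different items, since this would give a cycle of value ratios with product $1$. Thus $a^\sigma=G_{[\sigma]}(\beta^\sigma)+O(1)$.

**Step 1: increments of the equilibrium.** Let $\sigma\ge t^{1/3}$. By (6) and Lemma 1(b),
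$$a^\sigma=\sigma u^*+O\big(\sqrt{\sigma\log t}\big),\qquad\sigma\beta^\sigma=\beta^*+O\big(\sqrt{\log t/\sigma}\big).\tag{7}$$
The vector $G_{[\sigma]}(\beta^*)$ maximizes $\beta^*$-weighted utility, and $a^\sigma$ maximizes $\beta^\sigma$-weighted utility. Hence
$$0\le\langle\beta^*,G_{[\sigma]}(\beta^*)-a^\sigma\rangle\le\langle\beta^*-\sigma\beta^\sigma,\,G_{[\sigma]}(\beta^*)-a^\sigma\rangle=O(\log t).\tag{8}$$

Let $J=\{\sigma+1,\dots,\tau\}$ with $|J|\le\sigma$. Applying (6) to $J$ and to $[\sigma]$ gives
$$a^\sigma+G_J(\beta^\sigma)=(\tau/\sigma)a^\sigma+O\big(\sqrt{|J|\log t}\big).$$
By Lemma 1(b) with $u=a^\sigma$, the vector $a^\tau$ satisfies the same estimate. Together with (6)–(8), this shows that $z_J=a^\tau-a^\sigma-G_J(\beta^*)$ satisfies
$$\|z_J\|_\infty=O\big(\sqrt{|J|\log t}\big),\qquad|\langle\beta^*,z_J\rangle|=O(\log t).\tag{9}$$

**Step 2: realizing an increment.** Suppose also that $|J|\ge t^{2/9}$. Put $c_0=\min_i\beta_i^*/2$ and $\omega=A\sqrt{\log t/|J|}$, for a large constant $A$. Call an item *$(i,k)$-close* if, under $\beta^*$, agent $i$ has the highest bid, that bid is at least $c_0$, and agent $k$ is second and within $\omega$ of it.

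The density bound gives this event probability $\Omega(\omega)$. By a Chernoff bound, with probability $1-O(t^{-2})$, every such interval has $\Omega(A\sqrt{|J|\log t})$ close items for each ordered pair.

Start from the allocation that defines $G_J(\beta^*)$. Reassign fractions of close items so as to move $\beta^*$-weighted utility from agents with $z_{J,i}<0$ to agents with $z_{J,k}>0$. For large $A$, (9) shows that there are enough close items, and that the total surplus covers the total need up to $O(\log t)$. The transfers lose at most a fraction $\omega/c_0$ of the amount moved, which is $O(\log t)$ in total. So the items of $J$ can give every agent at least $a_i^\tau-a_i^\sigma-O(\log t)$.

**Step 3: an allocation for an epoch.** Consider an epoch that starts at $\sigma+1$, where $\sigma\ge t^{1/3}$. By (7), it has length $O(\sigma)$. Allocate the first $\sigma$ items as in their equilibrium. Apply Step 2 to consecutive blocks of length $\lceil\sigma^{2/3}\rceil$, and allocate any remainder by $\beta^*$.

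There are $O(\sigma^{1/3})$ blocks, so the shortfall at block ends is $O(\sigma^{1/3}\log t)$. Inside a block or the remainder, (9) and the size of the transfers add $O(\sigma^{1/3}\sqrt{\log t})$. Corollary 1(b) therefore applies with $\Delta=O(t^{1/3}\log t)$.

Finally, Proposition 1 with $j=i$ turns the shortfall bound into $\|U^t-a^t\|_\infty=\widetilde O(t^{1/3})$. The failure event adds $O(t^{-2})$ to the mean-square error. ∎

### C.3 Proof of Theorem 4

Here $u^*=(1/3,1/3)$. We work on the event that (7) and (8) hold up to step $2t$. Define
$$\xi_r(v)=v_1\mathbf 1\{v_1>rv_2\}-v_2\mathbf 1\{v_1\le rv_2\},\qquad\Xi_\tau=\sum_{s\le\tau}\xi_1(v^s).$$

**The equilibrium follows a random walk.** For $r\ge1$, we have $\mathbb E\xi_r=\frac1{3r}+\frac1{6r^2}-\frac12$. By symmetry, $\mathbb E\xi_r=-\frac23(r-1)+O((r-1)^2)$ on both sides of $1$.

For $|r-1|=O(\sqrt{\log t/t})$, the variable $\xi_r-\xi_1$ is bounded, monotone in $r$, and nonzero with probability $O(\sqrt{\log t/t})$. Apply Bernstein's inequality on a grid of mesh $1/t$. With probability $1-o(1)$, uniformly over such $r$ and all $\tau\in[t,2t]$,
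$$\sum_{s\le\tau}\xi_r(v^s)=\Xi_\tau-\tfrac23\tau(r-1)+\widetilde O(t^{1/4}).$$
Take $r=a_1^\tau/a_2^\tau$. The left side is then $a_1^\tau-a_2^\tau+O(1)$, and (7) gives $\tau(r-1)=3(a_1^\tau-a_2^\tau)+O(\log t)$. Hence
$$a_1^\tau-a_2^\tau=\Xi_\tau/3+\widetilde O(t^{1/4}).$$

**Following it wastes value.** Let $y$ have maximum shortfall $E$ on $[t,2t]$. Define its waste up to step $\tau$ as $\sum_{s\le\tau}\max_iv_i^s-Y_1^\tau-Y_2^\tau\ge0$. By (8), on $[t,2t]$ the waste is at most $2E+O(\log t)$, and $|Y_i^\tau-a_i^\tau|\le E+O(\log t)$. Therefore
$$N_\tau:=Y_1^\tau-Y_2^\tau-\Xi_\tau=-\tfrac23\Xi_\tau+O(E)+\widetilde O(t^{1/4}).\tag{10}$$

Take $K\le t^{1/3}$ disjoint blocks of length $\ell=\lfloor t/K\rfloor$ in $(t,2t]$. Call a block *costly* if both of the following hold:

- $\Xi$ changes over the block by at least $\sqrt\ell$ in absolute value;
- at most $\sqrt\ell/10$ of its items have $|v_1-v_2|\le1/(40\sqrt\ell)$.

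By the central limit theorem and a Chernoff bound, the blocks are independently costly with probability bounded away from zero. So $\Omega(K)$ of them are costly with probability $1-e^{-\Omega(K)}$.

Suppose $E\le c_1\sqrt\ell$ for a small constant $c_1$. By (10), $N$ changes by at least $\sqrt\ell/2$ in absolute value over each costly block. Giving one unit of an item to the agent who values it less changes $N$ by at most $2$, and other assignments leave $N$ unchanged. So at least $\sqrt\ell/4$ units are assigned in that way. They waste at least $(\frac14-\frac1{10})/40>1/300$.

Thus, with probability $1-e^{-\Omega(K)}-o(1)$, every allocation satisfies
$$E>c_1\sqrt\ell\qquad\text{or}\qquad\text{its waste during }(t,2t]\text{ is at least }c_2K,\tag{11}$$
for an absolute constant $c_2>0$. The waste is at most $2E+O(\log t)$, so taking $K=\lfloor t^{1/3}\rfloor$ proves (a).

**PACE wastes too little.** PACE gives each item to a maximizer of $v_i/U_i$. Let $X_\tau=U_1^\tau-U_2^\tau$. By symmetry, $X_\tau\,\mathbb E[X_{\tau+1}-X_\tau\mid\text{past}]\le0$, so $\mathbb EX_\tau^2\le\tau$.

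The next item goes to the agent who values it less only if $|v_1-v_2|\le|X_\tau|/\max_iU_i^\tau$. Its conditional expected waste is therefore at most $2(X_\tau/\max_iU_i^\tau)^2$. Moreover, except with probability $e^{-\Omega(\tau)}$,
$$\max_iU_i^\tau\ge\tfrac12\sum_{s\le\tau}\min_iv_i^s\ge\tau/8.$$
So the expected waste of PACE during $(t,2t]$ is $O(1)$.

Choose $K$ to be a large constant. By Markov's inequality, with probability at least $1/2$, statement (11) holds and its second alternative fails. In that case $E=\Omega(\sqrt t)$, which proves (b). ∎
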